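\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\cat}{\mathfrak{C}(A)}
\newcommand{\tcm}{\mathfrak{W}(A)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\mc}{mod}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lspan}{span}

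\title[Restriction and the $\tau$-cluster morphism category]{Restriction of presentations and the geometric $\tau$-cluster morphism category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schroll, Tattar, Treffinger and Williams that the $\tau$-cluster morphism category of a finite-dimensional algebra can be built from its $g$-vector fan. The proof identifies the reduction of $\tau$-rigid pairs with the restriction of projective presentations to a wide subcategory, and it yields associativity of composition along the way.
\end{abstract}

\maketitle

\section{Introduction}

The $\tau$-cluster morphism category $\tcm$ records all iterated $\tau$-tilting reductions of a finite-dimensional algebra $A$. It goes back to Igusa and Todorov \cite{IT17}, who used it to study picture groups of hereditary algebras. Buan and Marsh constructed it for $\tau$-tilting finite algebras \cite{BM21b}, and Buan and Hanson removed the finiteness assumption \cite{BH23}. Its composition is defined by means of certain bijections $\E_U$ between sets of $\tau$-rigid pairs. The hard part of the construction is to prove that these bijections are compatible with iterated reduction. B{\o}rve explained this compatibility by the functoriality of silting reduction \cite{Bor21}.

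Schroll, Tattar, Treffinger and Williams \cite{STTW23} defined a category $\cat$ by gluing cones of the $g$-vector fan, and showed that it is equivalent to $\tcm$. Their construction has since been extended to partitioned fans \cite{Kai23}, translated to the lattice of torsion classes \cite{Kai24}, and generalised to $0$-Auslander extriangulated categories \cite{BK26}; see also \cite{Non26}. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.1]{STTW23}}; Theorem~\ref{thm:main}]
For every finite-dimensional algebra $A$ over a field, the category $\cat$ constructed from the $g$-vector fan of $A$ is well-defined, and it is isomorphic to the $\tau$-cluster morphism category $\tcm$.
\end{theorem}

The proof in \cite{STTW23} has two substantial inputs. One is Asai's description of the wall-and-chamber structure under reduction \cite[Lemma~4.4, Theorem~4.5]{Asa21}. The other is the compatibility of the maps $\E_U$ mentioned above \cite[Theorems~6.4 and~6.12]{BH23}. We replace both by one observation. A $\tau$-rigid pair is given by a map $d$ between projectives, and hence by a morphism $\Hom(d,-)$ of exact functors. This morphism can be restricted to a wide subcategory, and a count of summands shows that \emph{$\E_U$ is this restriction}, up to multiplicities (Proposition~\ref{prop:key}). Restriction is transitive, which gives associativity. On $g$-vectors it is the restriction of linear forms, which gives the gluing rule of $\cat$.

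No separate argument that $\cat$ is well-defined is then needed, nor an intermediate category, nor silting reduction. The results of $\tau$-tilting theory that we quote are labelled (T1)--(T3), (E1), (E2) and \eqref{eq:four} below. They are basic facts about $\tau$-rigid pairs, together with the results required to write down the definitions of the two categories.

Restriction is computed by a left adjoint, and this functor is not new. It arises from the ring epimorphisms of \cite{AMV16}. The closest work that we know of is by Fei \cite{Fei25}, who applies it to projective presentations in order to relate the presentations compatible with a rigid one to presentations in its perpendicular category. The idea that associativity should follow from a functorial description of $\E_U$ is B{\o}rve's \cite{Bor21}, and ranks of perpendicular categories are already compared in \cite[Section~4]{BM21b}. Our contribution is the short identification of $\E_U$ with restriction, and the deduction of the theorem from it.

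Section~\ref{sec:background} collects the background on $\tau$-tilting theory and the $g$-vector fan. In Section~\ref{sec:category} we recall the definition of $\cat$ and introduce restriction. Section~\ref{sec:comparison} contains the comparison with $\tcm$ and the proof of the theorem.

\section{Background}\label{sec:background}

Fix a finite-dimensional algebra $A$ over a field $K$, with $n$ simple modules, and put $D=\Hom_K(-,K)$. The letters $\W,\W',\W''$ denote wide subcategories of $\mc A$ which are $K$-linearly equivalent to the module category of a finite-dimensional algebra. We write $\rk\W$ for the number of simple objects of $\W$. When we work in $\W$, projectives, quotients, perpendicular categories and the Auslander--Reiten translate $\tau$ are those of $\W$. We omit $\W$ from the notation when $\W=\mc A$.

\subsection{$\tau$-tilting theory}

\subsubsection{$\tau$-rigid pairs}

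A \emph{pair} in $\W$ is a pair $U=(M,P)$ of objects with $P$ projective, considered up to isomorphism. We call $M$ its \emph{module part}. Direct sums are formed componentwise, and $|U|$ is the number of distinct indecomposable summands of $U$. We write $U\approx V$ if $U$ and $V$ have the same indecomposable summands, possibly with different multiplicities. Set
\begin{align*}
\Tb_U&=\{X\in\W:\Hom(X,\tau M)=0=\Hom(P,X)\},\\
\J_\W(U)&=\Tb_U\cap M^\perp=\{X\in\Tb_U:\Hom(M,X)=0\}.
\end{align*}
Both constructions turn direct sums of pairs into intersections, and $\Tb_U$ is closed under quotients.

The pair $U$ is \emph{$\tau$-rigid} if $M\in\Tb_U$, and \emph{$\tau$-tilting} if in addition $|U|=\rk\W$. If $U$ is $\tau$-rigid, then $(\Fac M,M^\perp)$ is a torsion pair \cite{AS81}. We denote the torsion and torsion-free parts of an object $N$ by $t_MN$ and $f_MN=N/t_MN$. A \emph{completion} of a basic $\tau$-rigid pair is a basic $\tau$-tilting pair having it as a summand. The following facts hold over any field; compare \cite{DIJ19}.

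\begin{enumerate}[label=(T\arabic*)]
\item \cite[Proposition~2.3, Theorems~2.10 and~2.18]{AIR14} If $U$ and $V$ are $\tau$-tilting pairs with the same module part, then $U\approx V$. Every basic $\tau$-rigid pair $U$ has a completion, and it has exactly two if $|U|=\rk\W-1$.
\item \cite[Theorem~3.8]{Jas15}, \cite[Theorem~4.12]{DIRRT23} If $U$ is $\tau$-rigid, then the \emph{$\tau$-perpendicular subcategory} $\J_\W(U)$ is wide, and it is equivalent to the module category of a finite-dimensional algebra with $\rk\W-|U|$ simple modules.
\end{enumerate}
By (T1), an indecomposable pair $X$ which is a summand of every completion of $U$ is a summand of $U$. Otherwise we could remove $X$ from a completion and complete the rest in the other way.

\subsubsection{Presentations}

Any map $d\colon P^{-1}\to P^0$ between projectives of $\W$ is the direct sum of a minimal projective presentation of $M=\coker d$, a map $P\to 0$, and an isomorphism. We then say that $d$ \emph{presents} the pair $U=(M,P)$. Thus $d$ determines $U$, and $U$ determines $d$ up to summands which are isomorphisms. By \cite[Proposition~2.4]{AIR14}, for $X\in\W$ the map $\Hom(d,X)\colon\Hom(P^0,X)\to\Hom(P^{-1},X)$ satisfies
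\begin{equation}\label{eq:four}
\begin{aligned}
\ker\Hom(d,X)&\cong\Hom(M,X),\\
\coker\Hom(d,X)&\cong D\Hom(X,\tau M)\oplus\Hom(P,X).
\end{aligned}
\end{equation}
Hence $X\in\Tb_U$ if and only if $\Hom(d,X)$ is surjective, and $X\in\J_\W(U)$ if and only if it is bijective.

\subsubsection{The $\tau$-cluster morphism category}

Let $U=(M,P)$ be a basic $\tau$-rigid pair in $\W$. Call a pair $V$ \emph{$U$-compatible} if $U\oplus V$ is basic and $\tau$-rigid. Buan and Marsh \cite{BM21a}, \cite[Section~3]{BM21b} construct, for any finite-dimensional algebra, a map $\E^\W_U$ with the following properties.

\begin{enumerate}[label=(E\arabic*)]
\item \cite[Theorems~3.6 and~3.7]{BM21b} The map $\E^\W_U$ is a bijection from the $U$-compatible pairs to the basic $\tau$-rigid pairs in $\J_\W(U)$. It preserves indecomposability and direct sums.
\item The module part of $\E^\W_U(N,Q)$ is $f_MN$.
\end{enumerate}
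Property (E2) is read off from \cite[Definitions~3.1 and~3.5]{BM21b}, where $\E^\W_U$ is defined as a composite of two maps. The first sends an indecomposable pair $(N,0)$ with $N\notin\Fac M$ to $(f_MN,0)$, and every other indecomposable pair to one with module part zero. The second does not change module parts.

\begin{definition}[{\cite[Definition~6.1]{BH23}}]\label{def:tcm}
The objects of the \emph{$\tau$-cluster morphism category} $\tcm$ are the subcategories $\J(U)$, for $\tau$-rigid pairs $U$ in $\mc A$. The morphisms with source $\W$ are formal symbols $\gamma^\W_Y\colon\W\to\J_\W(Y)$, one for each basic $\tau$-rigid pair $Y$ in $\W$. By (E1), a morphism with source $\J_\W(Y)$ is indexed by $\E^\W_Y(Z)$ for a unique $Y$-compatible pair $Z$, and composition is defined by
\[
\gamma^{\J_\W(Y)}_{\E^\W_Y(Z)}\circ\gamma^\W_Y=\gamma^\W_{Y\oplus Z}.
\]
\end{definition}

We do not assume that these data form a category, as this will be part of our conclusion.

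\subsection{The $g$-vector fan}

Write $K_0(\W)^*=\Hom_{\mathbb Z}(K_0(\W),\mathbb R)$. If $P^{-1}\to P^0$ presents $U$, then the \emph{$g$-vector} of $U$ is the linear form $g^U\in K_0(\W)^*$ given by
\[
g^U(X)=\dim_K\Hom(P^0,X)-\dim_K\Hom(P^{-1},X).
\]
The forms $\dim_K\Hom(P(i),-)$, for the indecomposable projectives $P(i)$, are a basis of $K_0(\W)^*$. The coordinates of $g^U$ in this basis are the usual $g$-vector, and we use the basis to identify $K_0(A)^*$ with the Euclidean space $\mathbb R^n$. Then $v(X)$ is the scalar product of $v$ with the dimension vector of $X$, with the $i$-th term weighted by $\dim_K\End S(i)$, where $S(i)$ is the top of $P(i)$. The weights are all $1$ for a bound quiver algebra.

For a basic $\tau$-rigid pair $U$ with indecomposable summands $U_1,\dots,U_t$, put
\[
\C_U=\Bigl\{\sum_i a_ig^{U_i}:a_1,\dots,a_t>0\Bigr\}.
\]
The closures $\overline{\C}_U$ form the \emph{$g$-vector fan} of $\W$. More precisely, the following holds.

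\begin{enumerate}[label=(T\arabic*),start=3]
\item \cite[Theorem~5.1]{AIR14}, \cite[Theorem~6.5, Corollary~6.7]{DIJ19} The vectors $g^{U_1},\dots,g^{U_t}$ are linearly independent. For basic $\tau$-rigid pairs $U$ and $V$, we have $\C_U\subseteq\overline{\C}_V$ if and only if $U$ is a summand of $V$. In particular, $\C_U$ determines $U$.
\end{enumerate}

For $v\in\mathbb R^n$, an $A$-module $X$ is \emph{$v$-semistable} if $v(X)=0$ and $v$ is non-negative on all quotients of $X$. Let $\W_v$ be the category of such modules. The next lemma is due to \cite{BST19,Yur18}; see also \cite{IT26}. We include the standard argument.

\begin{lemma}\label{lem:semistable}
If $U=(M,P)$ is a basic $\tau$-rigid pair in $\mc A$ and $v\in\C_U$, then $\W_v=\J(U)$.
\end{lemma}

\begin{proof}
Write $v=\sum a_ig^{U_i}$, let $M_i$ be the module part of $U_i$, and put $h(X)=\sum a_i\dim_K\Hom(M_i,X)$. By \eqref{eq:four}, $v(X)\leqslant h(X)$, with equality exactly when $X\in\Tb_U$. If $X\in\J(U)$, then $v(X)=h(X)=0$, and $v=h\geqslant0$ on the quotients of $X$. Conversely, let $X\in\W_v$. As $t_MX\in\Fac M\subseteq\Tb_U$, we have $h(X)=h(t_MX)=v(t_MX)\leqslant0$. So $X\in M^\perp$ and $h(X)=0=v(X)$, whence $X\in\Tb_U$.
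\end{proof}

\section{The geometric category and restriction of pairs}\label{sec:category}

Let $TF_A$ be the set of cones $\C_U$, for basic $\tau$-rigid pairs $U$ in $\mc A$. Order it by setting $E\leqslant F$ if $E\subseteq\overline F$, and in that case write $f_{EF}$ for the unique arrow from $E$ to $F$. For $E=\C_U$, let $\W_E=\J(U)$ be the category of modules which are semistable on $E$. Let $\nu_E$ be the orthogonal projection of $\mathbb R^n$ onto $(\lspan E)^\perp$.

\begin{definition}[{\cite[Definition~3.3]{STTW23}}]\label{def:cat}
The category $\cat$ is given by the following data.
\begin{enumerate}[label=(\Alph*)]
\item Its objects are the classes $[E]$ of cones in $TF_A$, where $[E]=[E']$ if $\W_E=\W_{E'}$.
\item Its morphisms $[E]\to[F]$ are the classes $[f_{E'F'}]$ of arrows with $E'\in[E]$ and $F'\in[F]$. Two such arrows $f_{E'F'}$ and $f_{E''F''}$ are identified if $\nu_{E'}(F')=\nu_{E''}(F'')$.
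\item Composition is given by $[f_{FG}]\circ[f_{EF}]=[f_{EG}]$.
\end{enumerate}
\end{definition}

For (C) to make sense, two composable morphisms must have representatives forming a chain $E\leqslant F\leqslant G$, and the result must be independent of the chain. Both points will follow from the comparison with $\tcm$, for which we need one construction.

Let $\W'\subseteq\W$. By the Eilenberg--Watts theorem, every left exact $K$-linear functor $H\colon\mc B\to\mc K$, where $B$ is a finite-dimensional algebra, is representable, namely by $DH(DB)$. Applying this to $\Hom(X,-)|_{\W'}$ for each $X\in\W$, we see that the inclusion $\W'\to\W$ has a left adjoint $L$. The functor $L$ is right exact, and it preserves projectives because the inclusion is exact.

\begin{definition}
Let $V$ be a pair in $\W$, presented by $d$. The \emph{restriction} $V|_{\W'}$ is the pair in $\W'$ presented by $Ld$.
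\end{definition}

This is independent of the choice of $d$, since $L$ preserves direct sums and isomorphisms.

\begin{lemma}\label{lem:res}
Let $\W''\subseteq\W'\subseteq\W$, let $V=(N,Q)$ be a pair in $\W$, and put $V'=V|_{\W'}$.
\begin{enumerate}
\item Restriction preserves direct sums, and $V'|_{\W''}=V|_{\W''}$.
\item The module part of $V'$ is $LN$.
\item We have $\Tb_{V'}=\Tb_V\cap\W'$ and $\J_{\W'}(V')=\J_\W(V)\cap\W'$.
\item We have $g^{V'}(X)=g^V(X)$ for all $X\in\W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Left adjoints are additive, compose, and preserve cokernels. This gives (1) and (2). For $X\in\W'$, adjunction identifies the linear map $\Hom(Ld,X)$ with $\Hom(d,X)$. This gives (4) and, by \eqref{eq:four}, also (3).
\end{proof}

\section{Comparison with the $\tau$-cluster morphism category}\label{sec:comparison}

We first show that reduction is restriction.

\begin{proposition}\label{prop:key}
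Let $U$ be a basic $\tau$-rigid pair in $\W$, and let $\W'=\J_\W(U)$. Then $V|_{\W'}\approx\E^\W_U(V)$ for every $U$-compatible pair $V$.
\end{proposition}

\begin{proof}
Write $U=(M,P)$, $V=(N,Q)$, $V'=V|_{\W'}$ and $\E=\E^\W_U$.

Since $U\oplus V$ is $\tau$-rigid, $N$ lies in $\Tb_U\cap\Tb_V$, and so does its quotient $f_MN$. In particular, $f_MN\in\Tb_U\cap M^\perp=\W'$. Every map from $N$ to an object of $\W'\subseteq M^\perp$ factors uniquely through $f_MN$, so $LN=f_MN$. By Lemma~\ref{lem:res}(2) and (E2), the pairs $V'$ and $\E(V)$ therefore have the same module part. This module part lies in $\Tb_V\cap\W'=\Tb_{V'}$, so $V'$ is $\tau$-rigid.

Lemma~\ref{lem:res}(3) also gives $\J_{\W'}(V')=\J_\W(U\oplus V)$. By (T2), the two sides have ranks $\rk\W-|U|-|V'|$ and $\rk\W-|U|-|V|$. Together with (E1), this shows that
\begin{equation}\label{eq:count}
|V'|=|V|=|\E(V)|.
\end{equation}
If $U\oplus V$ is $\tau$-tilting, it follows that $V'$ and $\E(V)$ are $\tau$-tilting pairs in $\W'$ with the same module part. So $V'\approx\E(V)$ in this case, by (T1).

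In general, let $Y$ be an indecomposable summand of $V'$. It is $\tau$-rigid, so $Y=\E(X)$ for a unique indecomposable $U$-compatible pair $X$. Let $U\oplus T$ be any completion of $U\oplus V$. Then $Y$ is a summand of $T|_{\W'}$, and $T|_{\W'}\approx\E(T)$ by the case just treated. Hence $X$ is a summand of $T$, by (E1). Being a summand of every completion of $U\oplus V$, the pair $X$ is a summand of $U\oplus V$, and therefore of $V$. Thus every indecomposable summand of $V'$ is a summand of $\E(V)$, and \eqref{eq:count} finishes the proof.
\end{proof}

The compatibility theorems \cite[Theorems~4.3 and~5.9]{BM21b} and \cite[Theorems~6.4 and~6.12]{BH23} are now immediate.

\begin{corollary}\label{cor:trans}
Let $U\oplus V\oplus Z$ be a basic $\tau$-rigid pair in $\mc A$, and put $\W=\J(U)$ and $Y=\E_U(V)$. Then
\[
\J_\W(Y)=\J(U\oplus V)\qquad\text{and}\qquad\E^\W_Y(\E_U(Z))=\E_{U\oplus V}(Z).
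\]
\end{corollary}

\begin{proof}
Put $\W'=\J(U\oplus V)$. As $Y\approx V|_\W$, Lemma~\ref{lem:res}(3) gives $\J_\W(Y)=\J(V)\cap\W=\W'$. The pair $\E_U(Z)$ is $Y$-compatible by (E1). Proposition~\ref{prop:key} and Lemma~\ref{lem:res}(1) give
\[
\E^\W_Y(\E_U(Z))\approx\E_U(Z)|_{\W'}\approx(Z|_\W)|_{\W'}=Z|_{\W'}\approx\E_{U\oplus V}(Z).
\]
The outer terms are basic, so they are equal.
\end{proof}

The proposition also explains the gluing rule in Definition~\ref{def:cat}(B). The map $\rho$ in the next proof is a coordinate-free form of Asai's projection \cite[Section~4]{Asa21}.

\begin{corollary}\label{cor:glue}
Let $U\oplus V$ and $U'\oplus V'$ be basic $\tau$-rigid pairs in $\mc A$ with $\J(U)=\J(U')$. Then
\[
\nu_{\C_U}(\C_{U\oplus V})=\nu_{\C_{U'}}(\C_{U'\oplus V'})\quad\Longleftrightarrow\quad\E_U(V)=\E_{U'}(V').
\]
\end{corollary}

\begin{proof}
Put $\W=\J(U)$, and let $\rho\colon K_0(A)^*\to K_0(\W)^*$ be the dual of the natural map $K_0(\W)\to K_0(A)$. Let $X$ be an indecomposable pair. If $X$ is a summand of $U$, then $\W\subseteq\J(X)$, so $\rho(g^X)=0$ by \eqref{eq:four}. If $X$ is $U$-compatible, then $\rho(g^X)$ is a positive multiple of $g^{\E_U(X)}$, by Lemma~\ref{lem:res}(4) and Proposition~\ref{prop:key}. Hence
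\[
\rho(\C_{U\oplus V})=\C_{\E_U(V)}.
\]
Next choose a completion $U\oplus T$ of $U$. By (T3), the $g$-vectors of its indecomposable summands form a basis of $\mathbb R^n$. The map $\rho$ kills those coming from $U$. It sends those coming from $T$ to linearly independent vectors, by (T3) applied to $\E_U(T)$. So $\ker\rho=\lspan\C_U$.

The same holds for $U'$ and $V'$, with the same map $\rho$. Therefore $\nu_{\C_U}=\nu_{\C_{U'}}$, and this projection has the same kernel as $\rho$. Two subsets of $\mathbb R^n$ thus have equal projections if and only if they have equal images under $\rho$. The left-hand condition is consequently equivalent to $\C_{\E_U(V)}=\C_{\E_{U'}(V')}$, and we conclude by (T3) in $\W$.
\end{proof}

\begin{theorem}\label{thm:main}
Definitions~\ref{def:tcm} and~\ref{def:cat} both define categories, and
\[
[\C_U]\longmapsto\J(U),\qquad[f_{\C_U\C_{U\oplus V}}]\longmapsto\gamma^{\J(U)}_{\E_U(V)}
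\]
is an isomorphism of categories $\Phi\colon\cat\to\tcm$.
\end{theorem}

\begin{proof}
The map $\Phi$ is a bijection on objects by definition. By (T3), each arrow $f_{EF}$ has $E=\C_U$ and $F=\C_{U\oplus V}$ for a unique $U$ and a unique $U$-compatible $V$. Put $\varphi(f_{EF})=\gamma^{\J(U)}_{\E_U(V)}$. This has source $\W_E$, and its target is $\W_F$ by Corollary~\ref{cor:trans}. The map $\varphi$ has three properties.
\begin{enumerate}[label=(\alph*)]
\item For each $E$, every morphism of $\tcm$ with source $\W_E$ is $\varphi(f_{EF})$ for some $F\geqslant E$. This is (E1). In particular, its target is an object of $\tcm$.
\item If $\W_E=\W_{E'}$, then $\varphi(f_{EF})=\varphi(f_{E'F'})$ if and only if $\nu_E(F)=\nu_{E'}(F')$. This is Corollary~\ref{cor:glue}.
\item If $E\leqslant F\leqslant G$, then $\varphi(f_{FG})\circ\varphi(f_{EF})=\varphi(f_{EG})$. Indeed, write the three cones as $\C_U$, $\C_{U\oplus V}$ and $\C_{U\oplus V\oplus Z}$, and put $\W=\J(U)$ and $Y=\E_U(V)$. By Corollary~\ref{cor:trans}, the left-hand side is
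\[
\gamma^{\J_\W(Y)}_{\E^\W_Y(\E_U(Z))}\circ\gamma^\W_Y=\gamma^\W_{Y\oplus\E_U(Z)}=\gamma^\W_{\E_U(V\oplus Z)}.
\]
\end{enumerate}
By (a) and (b), $\Phi$ is well-defined and bijective on each set of morphisms. Applying (a) repeatedly, we see that any string of $k$ composable morphisms is represented by a chain $E_0\leqslant E_1\leqslant\dots\leqslant E_k$.

Taking $k=2$ shows that rule (C) applies to any two composable morphisms $\alpha$ and $\beta$ of $\cat$. By (c), the result is $\Phi^{-1}(\Phi(\beta)\circ\Phi(\alpha))$. So it does not depend on the chain, and $\Phi$ respects composition. For $k=3$, both bracketings give $[f_{E_0E_3}]$, so composition is associative. Finally, $[f_{EE}]=\Phi^{-1}(\gamma^{\W_E}_0)$ depends only on $[E]$, and it is an identity by (C). Hence $\cat$ is a category. Since $\Phi$ is bijective and respects composition, $\tcm$ is a category as well, and $\Phi$ is an isomorphism.
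\end{proof}

\begin{example}
Let $A$ be the Nakayama algebra used as the running example in \cite{STTW23}. Its projectives $P(1)$ and $P(2)$ have composition factors $1,2$ and $2,1,2$, from top to socle. The pairs $U=(P(1),0)$ and $U'=(0,P(1))$ have the same $\tau$-perpendicular subcategory $\W=\add S(2)$, for which $LP(1)=0$ and $LP(2)=S(2)$. The non-zero compatible pairs restrict as follows.
\[
\begin{array}{c|c|c|c|c}
\text{compatible with}&V&d&g^V&V|_\W\\ \hline
U&(P(2),0)&0\to P(2)&(0,1)&(S(2),0)\\
U&(S(1),0)&P(2)\to P(1)&(1,-1)&(0,S(2))\\
U'&(S(2),0)&P(1)\to P(2)&(-1,1)&(S(2),0)\\
U'&(0,P(2))&P(2)\to0&(0,-1)&(0,S(2))
\end{array}
\]
The map $\rho$ takes the second coordinate. The four arrows from $\C_U$ and $\C_{U'}$ to adjacent two-dimensional cones are thus glued according to the sign of that coordinate, and they give the two morphisms $\W\to0$ of $\tcm$.
\end{example}

\end{document}
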